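# The Semisimplicity Conjecture for Algebraic Lifts of Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear difference equation over an algebraic lift of Frobenius has a Tate module, which is a Galois representation of a finitely generated field of characteristic $p$. With coefficients of characteristic $p$ this setting contains $A$-motives, and with $p$-adic coefficients it contains Mahler equations. For $p$-adic coefficients we prove the semisimplicity conjecture with no restriction on slopes, and we determine the Zariski closure of the Galois image up to the slope cocharacter. In slope zero we also prove the Tate conjecture and an open image theorem. Consequently, a solution of a Mahler system which is invertible modulo $p$ has degree $c\,p^{dm}$ modulo $p^m$ for large $m$, where $d$ is its transcendence degree.

**Contents.** 1. Introduction. 2. Lifts of Frobenius. 3. A Liouville Inequality. 4. Descent of Submodules. 5. Monodromy Groups. 6. Open Image. 7. Mahler Functions.

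## 1 Introduction

This article carries the semisimplicity conjecture for $A$-motives over to coefficients of characteristic zero.

Let $E$ be a non-archimedean local field. Let $L$ be the function field of a projective variety over $E$, with an endomorphism $\sigma$ which lifts Frobenius in the sense of Definition 2.1. Let $K$ be the function field of the reduction, and $\Gamma_K$ its absolute Galois group. A basic example is $L=\mathbb Q_p(z)$, $\sigma(z)=z^p$, $K=\mathbb F_p(z)$.

A $\sigma$-module $M$ over $L$ has rational slopes, which become integers after a totally ramified extension of $E$. It then has a Tate module $V(M)$, a representation of $\Gamma_K$ of dimension $\dim M$, graded by the slopes. We call $M$ *étale* if all slopes vanish.

**Theorem 1.1.** *Let $M$ be a $\sigma$-module over $L$ with integral slopes.*

*(a) Suppose that $E$ has characteristic zero or that $M$ is étale. If $M$ is semisimple, then so is the representation $V(M)$ of $\Gamma_K$.*

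*(b) If $M$ and $M'$ are étale, then $\operatorname{Hom}(M,M')=\operatorname{Hom}_{\Gamma_K}(V(M),V(M'))$.*

Let $G\subset\operatorname{GL}(V(M))$ be the Tannakian group of $M$, that is, the Galois group of the difference equation. The grading is a cocharacter $\nu$ of $G$. Let $\Gamma$ and $\Gamma^{\rm geo}$ be the images of $\Gamma_K$ and $\Gamma_{K\overline{\mathbb F}_p}$ in $G(E)$, and let $G^{\rm geo}$ be the Zariski closure of $\Gamma^{\rm geo}$.

**Theorem 1.2.** *Let $M$ be any $\sigma$-module over $L$ with integral slopes.*

*(a) The group $\nu(E^\times)\cdot\Gamma$ is Zariski dense in the centraliser of $\nu$ in $G$. In particular, $\Gamma$ is dense in $G$ if $M$ is étale.*

*(b) If $E=\mathbb Q_p$ and $M$ is étale, then $\Gamma^{\rm geo}$ is open in $G^{\rm geo}(\mathbb Q_p)$.*

For Mahler functions, this turns a transcendence degree into the growth rate of a tower of finite extensions. Write $z=(z_1,\dots,z_r)$ and $z^p=(z_1^p,\dots,z_r^p)$.

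**Theorem 1.3.** *Let $f\in\mathbb Z_p[[z]]^n$ satisfy $f(z)=\Phi(z)f(z^p)$ with $\Phi\in\operatorname{GL}_n(\mathbb Z_p[z]_{(p)})$. Let $d$ be the transcendence degree of its entries over $\mathbb Q_p(z)$. There is a rational number $c>0$ such that, for all large $m$, the reduction of $f$ modulo $p^m$ has exactly $c\,p^{dm}$ conjugates under $\Gamma_{\mathbb F_p(z)}$.*

For $A$-motives, the étale case of Theorem 1.1 was sketched by Tamagawa [Tam95] and proven by Stalder [Sta08], using a ring of periods. Stalder also deduced the density of $\Gamma$. The construction of that ring uses that $K$ is a subfield of $L$, which fails in mixed characteristic. We keep Tamagawa's principle that Frobenius equations force bounded poles, and implement it with Cartier operators, as in Christol's theorem [Chr79].

Our treatment of non-zero slopes is modelled on work of de Jong [deJ98], Tsuzuki [Tsu23] and D'Addezio [DAd23] on $F$-isocrystals. Theorem 4.1 is the analogue of D'Addezio's theorem on †-hulls, and the passage from it to Theorem 1.2(a) follows his. Their theorems concern modules with a connection, which $\sigma$-modules need not have.

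Theorem 1.2(b) is an analogue of the open image theorems of Bogomolov [Bog80] for abelian varieties and Pink [Pin97] for Drinfeld modules. It fails for $A$-motives in general, as the $p$-th tensor power of the Carlitz motive shows.

For algebraicity modulo $p^m$ see Denef and Lipshitz [DL87], and for Galois groups of Mahler equations see Philippon [Phi15]. Caruso, Fürnsinn and Vargas-Montoya [CFV25] study Galois groups of reductions modulo $p$ for differential equations. I know of no earlier form of Theorems 1.1–1.3 for Mahler equations.

These results do not prove the Grothendieck–Serre conjecture, of which Theorem 1.1(a) is an analogue. We also prove openness only in slope zero.

Section 2 introduces lifts of Frobenius and Tate modules. Section 3 proves the inequality on which everything else rests. In Section 4 we use it to descend submodules from the completion of $L$ to $L$, and Section 5 draws the Tannakian consequences. Section 6 uses the inequality twice more to prove Theorem 1.2(b). Theorem 1.3 is deduced in Section 7.

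## 2 Lifts of Frobenius

Let $\mathcal O$ be the ring of integers of $E$, with uniformiser $\pi$ and residue field $\mathbb F_q$.

**Definition 2.1.** An *algebraic lift of Frobenius* over $E$ is a finitely generated graded $\mathcal O$-algebra $R=\bigoplus_{d\ge0}R_d$ with an $\mathcal O$-algebra endomorphism $\sigma$, such that:

(a) each $R_d$ is free of finite rank over $\mathcal O$, we have $R_1\ne0$, and $R/\pi R$ is a domain;

(b) $\sigma(R_d)\subset R_{qd}$, and $\sigma(a)\equiv a^q \pmod\pi$ for all $a\in R$.

The fractions $a/s$, with $a,s$ homogeneous of equal degree and $s\notin\pi R$, form a discrete valuation ring $\mathcal O_L$ with uniformiser $\pi$. Let $L$ be its field of fractions and $K$ its residue field.

Let $\hat L$ be the completion of $L$, and $\breve L$ the completed maximal unramified extension of $\hat L$. Then $\sigma$ extends to an isometric lift of Frobenius on $\breve L$ which commutes with $\Gamma_K$. We have $\breve L^\sigma=E$ and $\breve L^{\Gamma_K}=\hat L$. Vectors and matrices carry the maximum norm $|\cdot|$.

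**Example 2.2.**

(a) Let $\mathcal O=\mathbb F_q[[\pi]]$, and let $\bar R$ be the coordinate ring of a projective model of a finitely generated field $K/\mathbb F_q$. Take $R=\mathcal O\otimes_{\mathbb F_q}\bar R$ and $\sigma=\mathrm{id}\otimes\mathrm{Frob}_q$. Then $L$ is the ring $F_{\mathfrak p,K}$ of [Sta08], for a prime $\mathfrak p$ of degree one.

(b) The ring $\mathbb Z_p[x_0,\dots,x_r]$ with $\sigma(x_i)=x_i^p$ gives Mahler equations in $r$ variables.

(c) Any forms of degree $q$ with $\sigma(x_i)\equiv x_i^q$ give a lift. This includes $z\mapsto z^2+c$ for every $c\in\mathbb Z_2$.

**Definition 2.3.** A *$\sigma$-module* over $L$ or $\hat L$ is a finite-dimensional vector space with a $\sigma$-linear endomorphism $\tau$ whose image spans it. For $M$ over $L$ we set $\hat M:=\hat L\otimes_LM$. A $\sigma$-module over $\hat L$ is *pure of slope* $i/j$ if it has a lattice $\Lambda$ such that $\tau^j\Lambda$ spans $\pi^i\Lambda$.

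Every $\tau$-stable subspace is a submodule, and $\sigma$-modules form a rigid abelian $E$-linear tensor category. We use two standard facts.

**Proposition 2.4.**

*(a) The functor $N\mapsto(\breve L\otimes N)^{\tau=1}$ is a tensor equivalence from pure $\sigma$-modules of slope $0$ over $\hat L$ to continuous finite-dimensional representations of $\Gamma_K$ over $E$. Moreover $\breve L\otimes_E(\breve L\otimes N)^{\tau=1}=\breve L\otimes N$.*

*(b) Every $\sigma$-module $N$ over $\hat L$ has a unique ascending filtration with pure quotients $\operatorname{gr}^\mu N$ of strictly increasing slopes $\mu$. The functor $\operatorname{gr}$ is an exact tensor functor.*

Item (a) is due to Fontaine [Fon90, A.1.2]. His dévissage to Lang's theorem works for every $E$; see also [Sta08, Section 4]. For (b) see [Ked10, §14.4].

**Definition 2.5.** If $N$ has integral slopes, its *Tate module* is
$$V(N):=\bigoplus_\mu V^\mu(N),\qquad V^\mu(N):=(\breve L\otimes\operatorname{gr}^\mu N)^{\tau=\pi^\mu}.$$
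For $M$ over $L$, the slopes and the Tate module are those of $\hat M$.

Thus $V$ is a fibre functor over $E$. The grading and the action of $\Gamma_K$ give commuting tensor automorphisms of it. This defines $G$, $\nu$ and $\Gamma$ as in the introduction.

## 3 A Liouville Inequality

Fix $x\in R_1\smallsetminus\pi R$ and set $W_d:=x^{-d}R_d\subset\mathcal O_L$. These finitely generated $\mathcal O$-modules increase with $d$, and they satisfy $W_dW_e\subset W_{d+e}$ and $EW_d\cap\mathcal O_L=W_d$. Every element of $\mathcal O_L$ is $a/s$ with $a,s$ in some $W_d$ and $|s|=1$.

**Lemma 3.1.** *There is an integer $c_0\geq0$ with the following property. For every $d$, the $\sigma(\mathcal O_L)$-module $\mathcal O_L$ has a finite basis $(e_j)$ such that*
$$W_{qd}\subset\sum_je_j\,\sigma(W_{d+c_0}).$$

*Proof.* The ring $R/\pi R$ is finite over its subring of $q$-th powers. By Nakayama's lemma in each degree, there are finitely many $r_i\in R_{qn_i}$ with $R_{qd}=\sum_ir_i\,\sigma(R_{d-n_i})$ for all $d$. Put $a_i:=r_i/\sigma(x)^{n_i}$, and let $c$ be the unit $x^q/\sigma(x)$. Dividing by $\sigma(x)^d$ gives
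$$c^dW_{qd}\subset\sum_ia_i\,\sigma(W_d).$$

The module $A:=\sum_ia_i\sigma(\mathcal O_L)$ consists of the fractions $a/\sigma(s)$ with $a\in R_{qd}$ and $s\in R_d\smallsetminus\pi R$, for varying $d$. So $A$ is a ring. It is finite over $\sigma(\mathcal O_L)$, hence $\pi$ lies in its Jacobson radical. Therefore $s^q/\sigma(s)\in1+\pi A$ is a unit of $A$. The identity
$$\frac as=\frac{as^{q-1}}{\sigma(s)}\cdot\Big(\frac{s^q}{\sigma(s)}\Big)^{-1}$$
now shows that $A=\mathcal O_L$.

Being finite and torsion-free over a discrete valuation ring, $\mathcal O_L$ has a basis $(e_j')$. Write $a_i=\sum_je'_j\sigma(b_{ij}/w)$ with $b_{ij},w\in W_{c_0}$ and $|w|=1$. Then $e_j:=c^{-d}\sigma(w)^{-1}e_j'$ has the required property. ∎

For a matrix $P$ over $\hat L$ with $n$ columns, put
$$\kappa(P,d):=\min\{|Pw| : w\in W_d^n,\ |w|=1\}.$$
The minimum exists by compactness. It is positive if $P$ is injective on $L^n$.

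**Proposition 3.2.** *Let $B$ be an $n\times n$ matrix with entries in $W_b$, and set $B_k:=\sigma^{k-1}(B)\cdots\sigma(B)B$. For all $k\geq0$ and $v\in W_{q^k}^n$ we have*
$$|\sigma^k(P)B_kv|\ \ge\ \kappa(P,\,2b+2c_0+3)\cdot|B_kv|.$$

*Proof.* Put $d_0:=q^k$ and $d_{l+1}:=\lceil(d_l+b)/q\rceil+c_0$. By induction, $d_l\le q^{k-l}+2(b+c_0+1)$.

We claim that for each $l$ there are a basis $(\epsilon_i)$ of $\mathcal O_L$ over $\sigma^l(\mathcal O_L)$ and vectors $w_i\in W_{d_l}^n$ with
$$B_lv=\sum_i\epsilon_i\,\sigma^l(w_i).$$
This is clear for $l=0$. Given it for $l$, Lemma 3.1 lets us write $Bw_i=\sum_je_j\sigma(w_{ij})$ with $w_{ij}\in W^n_{d_{l+1}}$. Then $B_{l+1}v=\sum_{i,j}\epsilon_i\sigma^l(e_j)\,\sigma^{l+1}(w_{ij})$, which is the claim for $l+1$.

Now take $l=k$. The $\epsilon_i$ reduce to a basis of $K$ over $K^{q^k}$, so $|\sum\epsilon_i\sigma^k(y_i)|=\max|y_i|$ for all $y_i\in\hat L$. Hence $|B_kv|=\max|w_i|$ and $|\sigma^k(P)B_kv|=\max|Pw_i|$. Since $d_k\le 2b+2c_0+3$, the inequality follows. ∎

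We restate this for modules. A basis of a $\sigma$-module gives a matrix $\Phi$ with $\tau(v)=\Phi\sigma(v)$. Put
$$\Phi_k:=\Phi\,\sigma(\Phi)\cdots\sigma^{k-1}(\Phi),\qquad|v|_k:=|\Phi_k^{-1}v|.$$
The unit ball of $|\cdot|_k$ is spanned by the image of the basis under $\tau^k$. A change of basis therefore alters these norms by a factor bounded independently of $k$.

**Corollary 3.3.** *Let $M=L^n$ and $N$ be $\sigma$-modules over $L$ and $\hat L$, with chosen bases. Let $P:\hat M\to N$ be a homomorphism which is injective on $M$. There is $\kappa>0$ such that*
$$|Pv|_k\ge\kappa\,|v|_k\qquad\text{for all }k\ge0\text{ and }v\in EW_{q^k}^n.$$

*Proof.* Let $\Phi,\Psi$ be the matrices of $M,N$. Then $\Psi_k^{-1}P=\sigma^k(P)\Phi_k^{-1}$. Choose $s\in L^\times$ such that $B:=s\Phi^{-1}$ has entries in some $W_b$. Since $B_k$ is a scalar multiple of $\Phi_k^{-1}$, Proposition 3.2 gives the result. ∎

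## 4 Descent of Submodules

In this section and the next, all slopes are integers. We write $\operatorname{gr}^{\min}$ for the submodule of least slope and $\operatorname{gr}^{\max}$ for the quotient of greatest slope. The *hull* of a submodule $N\subset\hat M$ is the smallest submodule $M'\subset M$ with $N\subset\hat M'$.

**Theorem 4.1.** *Let $M\neq0$ be a $\sigma$-module over $L$, and let $N\subset\hat M$ be a submodule.*

*(a) If $N\cap M=0$, then $N$ maps to zero in $\operatorname{gr}^{\max}\hat M$.*

*(b) If the hull of $N$ is $M$, then $N$ contains $\operatorname{gr}^{\min}\hat M$.*

*Proof.* (a): Let $\mu$ be the greatest slope of $M$. Consider the projections $P:\hat M\to\hat M/N$ and $T:\hat M\to\operatorname{gr}^{\mu}\hat M$.

All slopes of $\hat M/N$ are at most $\mu$. In a suitable basis adapted to its slope filtration, its matrix $\Psi$ is block triangular and the diagonal blocks of $\pi^\mu\Psi^{-1}$ are integral. After rescaling the blocks of the basis by powers of $\pi$, all of $\pi^\mu\Psi^{-1}$ is integral. Then $|y|_k\le|\pi|^{-k\mu}|y|$ on $\hat M/N$.

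On $\operatorname{gr}^\mu\hat M$ we choose a basis with $|y|_k=|\pi|^{-k\mu}|y|$. Since $T$ is a homomorphism, $|Tv|_k\le|T|\,|v|_k$.

Let $v\in W_d^n$, and take $k$ with $q^k\ge d$. Corollary 3.3 gives
$$|\pi|^{-k\mu}|Pv|\ \ge\ |Pv|_k\ \ge\ \kappa|v|_k\ \ge\ \kappa|T|^{-1}|\pi|^{-k\mu}|Tv|.$$
Thus $|Pv|\ge\kappa|T|^{-1}|Tv|$, with a constant independent of $d$. This extends to all $v\in M$ by homogeneity, and to $\hat M$ by density. Hence $\ker P\subset\ker T$.

(b): The annihilator $M'\subset M$ of the submodule $N^\perp\cap M^\vee$ satisfies $N\subset\hat M'$. So $M'=M$, that is, $N^\perp\cap M^\vee=0$. Apply (a) to $N^\perp$ and dualise. ∎

**Theorem 4.2.** *If $M$ is étale, then $M'\mapsto V(M')$ is a bijection from submodules of $M$ to subrepresentations of $V(M)$. The functor $V$ is fully faithful on étale $\sigma$-modules over $L$.*

*Proof.* By Proposition 2.4(a), a non-zero subrepresentation comes from a submodule $N\subset\hat M$. Its hull $M'$ is étale, so $\operatorname{gr}^{\min}\hat M'=\hat M'$. Theorem 4.1(b) gives $N=\hat M'$. For full faithfulness, apply this to the graph of a homomorphism of representations. ∎

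This proves Theorem 1.1 for étale modules. In Example 2.2(a), it recovers the full faithfulness and semisimplicity obtained in [Sta08, Sections 5 and 6]. For other slopes we have the following substitute for the Tate conjecture.

**Corollary 4.3.** *Let $M_1,M_2$ be simple $\sigma$-modules over $L$ with least slope $\mu$. Then $V^\mu(M_1)$ is irreducible. If $V^\mu(M_1)\cong V^\mu(M_2)$, then $M_1\cong M_2$.*

*Proof.* By Theorem 4.1(b), every non-zero submodule of $\hat M_1$ contains $\operatorname{gr}^\mu\hat M_1$. This gives irreducibility.

By the same theorem, the hull of the graph of an isomorphism $\operatorname{gr}^\mu\hat M_1\cong\operatorname{gr}^\mu\hat M_2$ is a proper submodule of $M_1\oplus M_2$. It is therefore simple, and it projects non-trivially to both factors. ∎

**Remark 4.4.** Full faithfulness does not extend to all slopes. The transcendental series $u=\sum_kp^kz^{p^k}$ lies in $\hat L$ and satisfies $u=z+p\,\sigma(u)$. It splits over $\hat L$ an extension which is non-split over $\mathbb Q_p(z)$. The same series shows that Theorem 1.3 needs $\Phi$ to be invertible modulo $p$.

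## 5 Monodromy Groups

Let $Z$ be the centraliser of $\nu$ in $G$. Every representation of $G$ is $V(N)$ for a $\sigma$-module $N$ over $L$ in the tensor category generated by $M$.

**Lemma 5.1.** *For every such $N$ and every submodule $N'\subset\hat N$, the subspace $V(N')\subset V(N)$ is stable under $Z$.*

*Proof.* After passing to an exterior power, we may assume that $N'$ has rank one. Let $N''\subset N$ be its hull. By Theorem 4.1(b), $N'=\operatorname{gr}^{\min}\hat N''$. So $V(N')$ is a full weight space of $\nu$ in the representation $V(N'')$ of $G$, and $Z$ preserves it. ∎

*Proof of Theorem 1.2(a).* Let $H\subset Z$ be the Zariski closure of $\nu(E^\times)\Gamma$. By Chevalley's theorem, $H$ is the stabiliser in $G$ of a line $\ell$ in some $V(N)$. This line lies in one $V^\mu(N)$ and is stable under $\Gamma_K$, so it comes from a submodule of $\operatorname{gr}^\mu\hat N$. The inverse image $N'\subset\hat N$ of that submodule satisfies
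$$V(N')=\ell\oplus\bigoplus_{\mu'<\mu}V^{\mu'}(N).$$
The group $Z$ preserves this space by Lemma 5.1, and it preserves the grading. Hence it preserves $\ell$, and $Z=H$. ∎

*Proof of Theorem 1.1.* Only (a) in characteristic zero remains. If $M$ is semisimple, then $G$ has a faithful semisimple representation, so $G^\circ$ is reductive. The centraliser of a torus in a reductive group is reductive, so each $V^\mu(M)$ is semisimple under $Z$. Since $\nu$ acts on $V^\mu(M)$ by scalars, Theorem 1.2(a) shows that $Z$ and $\Gamma$ have the same stable subspaces in it. ∎

## 6 Open Image

In this section $E$ has characteristic zero. The main task is to exclude $p$-adic linear relations between logarithms of characters of $G$. We will differentiate such a relation, show that the resulting differential form is rational, and take residues.

The image of $\Omega^1_{\mathcal O_L/\mathcal O}$ is a lattice in $\Omega^1_{L/E}$. Hence every $E$-derivation of $L$ is continuous, and $d$ extends to a map $\hat L\to\hat L\otimes\Omega^1_{L/E}$. Pull-back by $\sigma$ makes $\Omega^1_{L/E}$ a $\sigma$-module. It maps the lattice into its multiple by $\pi$, because $d(a^q+\pi b)\equiv0\pmod\pi$. In particular, no non-zero form is fixed by $\sigma$.

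**Definition 6.1.** An element $y\in\hat L$ is *moderate* if there is an integer $C$ such that for every $m\ge1$ we can find $a\in EW_{Cm}$ and $s\in W_{Cm}$ with $|s|=1$ and $|y-a/s|\le|\pi|^m$.

Moderate elements form an $L$-vector space containing $L$. Truncating the power series shows that $\log f$ is moderate for $f\in1+\pi\mathcal O_L$.

This space is also stable under every $E$-derivation $\partial$ of $L$. Indeed, since $R$ is finitely generated, there are $c$ and $w\in W_c$ with $|w|=1$ and $w\,\partial(W_d)\subset EW_{d+c}$ for all $d$. The quotient rule and the continuity of $\partial$ then apply.

**Lemma 6.2.**

*(a) If $u\in\hat L$ and $\sigma(u)-u$ is moderate, then $u$ is moderate.*

*(b) Let $M$ be any $\sigma$-module over $L$. If $y\in\hat M$ has moderate coordinates and $\tau(y)-y\in M$, then $y\in M$.*

*Proof.* (a): We may assume that $|u|\le1$. Given $m$, choose $a,s\in W_{Cm}$ with $|s|=1$ and $\sigma(u)-u\equiv a/s\pmod{\pi^m}$. Put
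$$P:=(1,\,-u),\qquad B:=\begin{pmatrix}s&a\\0&s\end{pmatrix}\in\operatorname{GL}_2(\mathcal O_L).$$
Then $\sigma(P)B\equiv sP\pmod{\pi^m}$. So $\sigma^k(P)B_k$ is congruent to a unit multiple of $P$ for every $k$.

By density there are $k$ and $v\in W_{q^k}^2$ with $|v|=1$ and $|Pv|\le|\pi|^m$. Proposition 3.2 yields $\kappa(P,d)\le|\pi|^m$ for $d=2Cm+2c_0+3$. So some $w\in W_d^2$ has $|w|=1$ and $|w_1-uw_2|\le|\pi|^m$. This forces $|w_2|=1$, and $w_1/w_2$ is the desired approximation.

(b): Put $y_0:=\tau(y)-y$. Replace $M$ by $M\oplus L$ with the operator $(v,a)\mapsto(\tau(v)-\sigma(a)y_0,\,\sigma(a))$, and replace $y$ by $(y,1)$. Now $\tau(y)=y$ and the last coordinate of $y$ is $1$. It suffices to show that $P:\hat M\to\hat M/\hat Ly$ is not injective on $M$.

Suppose that it is. For every $m$ there are $v\in EW_{Cm}^n$ and a unit $s$ with $|v-sy|\le|\pi|^m$. Thus $|Pv|\le|P||\pi|^m$, and $|v|=|y|$ for large $m$. On both modules, $|\cdot|_k$ and $|\cdot|$ differ by a factor of at most $C_1^k$, for a constant $C_1$. Corollary 3.3 with $k=\lceil\log_q(Cm)\rceil$ gives
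$$C_1^k\,|P|\,|\pi|^m\ \ge\ \kappa\,C_1^{-k}|y|.$$
This is false for large $m$, since $C_1^k$ grows polynomially in $m$. ∎

**Lemma 6.3.** *Assume that $E$ is algebraically closed in $L$. Let $\eta\in\Omega^1_{L/E}$ be a closed form with*
$$\sigma(\eta)-\eta=\sum_jc_j\frac{df_j}{f_j}+dg,$$
*where $f_j\in L^\times$, $g\in L$, and the $c_j\in E$ are linearly independent over $\mathbb Q$. Then each $f_j$ has a positive power of the form $c\,\sigma(h)/h$ with $c\in E^\times$ and $h\in L^\times$.*

*Proof.* By taking norms, it suffices to find $c$ and $h$ over $\bar E$. Choose smooth projective models $X,Y$ of $\bar E\otimes_EL$ and morphisms $\alpha,\beta:Y\to X$ inducing the identity and $\sigma$.

Let $\Sigma$ be the polar divisor of $\eta$ on $X$. The exact sequence
$$H^1_{\rm dR}(X\smallsetminus\Sigma)\to H^2_{{\rm dR},\Sigma}(X)\to H^2_{\rm dR}(X)$$
attaches to $\eta$ a cohomologically trivial residue divisor $D$, compatibly with pull-back. Thus $D\in\operatorname{Div}^0(X)\otimes\bar E$, where $\operatorname{Div}^0$ denotes the algebraically trivial divisors, and
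$$\beta^*D-\alpha^*D=\sum_jc_j\operatorname{div}(f_j).$$
Apply a $\mathbb Q$-linear form on $\bar E$ which is $1$ on $c_j$ and $0$ on the other $c_i$, and clear denominators. We obtain $D_j\in\operatorname{Div}^0(X)$ and $m\ge1$ with $\beta^*D_j-\alpha^*D_j=m\operatorname{div}(f_j)$.

So the class of $D_j$ is fixed by the endomorphism $\varphi:=(\alpha^*)^{-1}\beta^*$ of $\operatorname{Pic}^0(X)$. The dual of $\varphi$ acts by $\sigma$ on $H^0(X,\Omega^1)$, the cotangent space of the Albanese variety. As $\sigma$ fixes no non-zero form, $\varphi-1$ is an isogeny. Hence $m'D_j=\operatorname{div}(h)$ for some $m'\geq1$ and some $h$, and $f_j^{mm'}h/\sigma(h)$ is constant. ∎

The case $E=\mathbb Q_p$ of the next theorem is Theorem 1.2(b).

**Theorem 6.4.** *If $M$ is étale, then the Lie algebra of the $p$-adic Lie group $\Gamma^{\rm geo}$ spans $\operatorname{Lie}G^{\rm geo}$ over $E$.*

*Proof. Step 1: We may assume that $G$ is connected, that $G/[G,G]$ is split, and that $E$ is algebraically closed in $L$.*

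The assertion is unaffected by finite extensions of $K$ and of the coefficient field. We must check that the extensions we need come from algebraic lifts of Frobenius.

Let $E'/E$ be a finite extension splitting $G^\circ/[G^\circ,G^\circ]$, with maximal unramified subextension $E''$. Regard $E''\otimes_EL$ as an étale module, with Frobenius acting on $E''$. Let $K'/K$ be the extension cut out by the component group of the Tannakian group of $M\oplus(E''\otimes_EL)$.

The unramified extension of $\hat L$ with residue field $K'$ is a $\sigma$-module, whose Tate module is the regular representation of this component group. So it equals $\hat L\otimes L'$ for an étale module $L'$ over $L$. By Theorem 4.2, its multiplication and the natural map from $E''\otimes_E\hat L$ descend. Thus $L'$ is a finite $\sigma$-stable field extension of $L$ which contains $E''$ and in which $\pi$ is inert.

Let $R'$ be the integral closure of $R$ in $L'[x,x^{-1}]$. It is graded, normal, finite over $R$ and stable under $\sigma$. By the dimension formula, its height one primes containing $\pi$ lie over $\pi R$. There is only one such prime, and it is unramified, so $\pi R'$ is prime. Hence $R'$ is an algebraic lift of Frobenius with fields $L'$ and $K'$.

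The algebraic closure $E_0$ of $E$ in $L'$ is unramified over $E$, say of degree $e$. Then $(R',\sigma^e)$ is a lift over $E_0$, and $(L'\otimes M,\tau^e)$ has Tate module $E_0\otimes V(M)$. Finally, $E'E_0/E_0$ is totally ramified, and we simply extend scalars along it. By Theorem 1.2(a), the Tannakian group of the resulting module is the base change of $G^\circ$.

*Step 2: Reduction to characters.*

Let $\mathfrak h$ and $\mathfrak h_0$ be the $E$-spans of the Lie algebras of $\Gamma$ and $\Gamma^{\rm geo}$. Since $\Gamma$ is dense, $\mathfrak g:=\operatorname{Lie}G$ is the algebraic hull of $\mathfrak h$. By a theorem of Chevalley [Bor91, Corollary 7.9], $[\mathfrak g,\mathfrak g]=[\mathfrak h,\mathfrak h]$. This lies in $\mathfrak h_0$ because $\Gamma/\Gamma^{\rm geo}$ is abelian.

A linear form on $\mathfrak g$ which kills $\mathfrak h_0$ can therefore be written as $\sum_jc_j\,d\chi_j+d\lambda$. Here $\chi_j:G\to\mathbb G_m$ and $\lambda:G\to\mathbb G_a$ are homomorphisms, and the $c_j\in E$ are linearly independent over $\mathbb Q$. The homomorphism
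$$\theta:=\sum_jc_j\log\chi_j+\lambda:\ \Gamma_K\to E$$
vanishes on an open subgroup of $\Gamma^{\rm geo}$, hence on all of it.

It suffices to show that each $\chi_j$ has finite order on $\Gamma^{\rm geo}$. For then $\lambda$ vanishes on $\Gamma^{\rm geo}$, and our linear form kills $\operatorname{Lie}G^{\rm geo}$.

*Step 3: The relation gives a rational form.*

The characters $\chi_j$ and the representation $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ are Tate modules of étale modules over $L$. So there are $y_j,t\in\breve L$ with $|y_j|=1$ and
$$f_j:=\frac{\sigma(y_j)}{y_j}\in L,\qquad\gamma y_j=\chi_j(\gamma)y_j,\qquad g:=\sigma(t)-t\in L,\qquad\gamma t-t=\lambda(\gamma).$$

Let $\breve E\subset\breve L$ be the completed maximal unramified extension of $E$, and choose $t_0\in\breve E$ with $\sigma(t_0)-t_0=1$. Since $\theta$ factors through $\operatorname{Gal}(K\overline{\mathbb F}_p/K)\cong\hat{\mathbb Z}$, it is a multiple of the non-zero homomorphism $\gamma\mapsto\gamma t_0-t_0$. Subtracting that multiple of $t_0$ from $t$ changes $g$ by a constant and achieves
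$$\gamma t-t=-\sum_jc_j\log\chi_j(\gamma).$$

As $\sigma(y_j)/y_j^q\equiv1\pmod\pi$, we may define
$$u:=\sum_jc_j\log\frac{\sigma(y_j)}{y_j^q}+(1-q)\,t.$$
This element is fixed by $\Gamma_K$, so $u\in\hat L$. It satisfies
$$\sigma(u)-u=\sum_jc_j\log\frac{\sigma(f_j)}{f_j^q}+(1-q)\,g.$$
The right side is moderate, so $u$ is moderate by Lemma 6.2(a).

Put $\omega:=\sum_jc_j\,df_j/f_j$ and $\eta:=(du-\omega)/(1-q)$. The form $\eta$ is closed and has moderate coordinates. Differentiating the last display gives $(\sigma-1)du=(\sigma-q)\omega+(1-q)dg$, that is,
$$\sigma(\eta)-\eta=\omega+dg.$$
By Lemma 6.2(b), $\eta\in\Omega^1_{L/E}$.

*Step 4: Conclusion.*

Lemma 6.3 gives $f_j^m=c\,\sigma(h)/h$ with $m\geq1$, where necessarily $c\in\mathcal O^\times$. So $y:=y_j^m/h$ solves $\sigma(y)=cy$. The solutions of this equation in $\breve L$ form a line over $E$, and one non-zero solution lies in $\breve E$. Hence $y\in\breve E$, and $\chi_j^m$ is trivial on $\Gamma^{\rm geo}$. ∎

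## 7 Mahler Functions

We use Example 2.2(b), so $L=\mathbb Q_p(z)$ and $K=\mathbb F_p(z)$. Let $\Phi$ and $f$ be as in Theorem 1.3. The module $M=L^n$ with $\tau(v)=\Phi\sigma(v)$ is étale. Put $V:=V(M)$.

Let $L_1$ be the completion of $\operatorname{Frac}\mathbb Z_p[[z]]$ at the prime $p$. Its residue field is $K_1=\operatorname{Frac}\mathbb F_p[[z]]$. An embedding $K^{\rm sep}\subset K_1^{\rm sep}$ gives an embedding $\breve L\subset\breve L_1$. The solutions of $v=\Phi\sigma(v)$ in $\breve L_1^n=\breve L_1\otimes V$ are exactly the elements of $V$. Thus $f$ lies in the lattice $T:=V\cap\mathcal O_{\breve L}^n$. The *conjugates* of $f$ modulo $p^m$ are the elements of its $\Gamma_K$-orbit in $T/p^mT\subset(\mathcal O_{\breve L}/p^m)^n$.

**Lemma 7.1.** *The Zariski closure of $\Gamma f$ in $V$ has dimension $d$.*

*Proof.* The polynomials on $M$ of degree at most $k$ form an étale module, whose Tate module consists of the polynomials on $V$ of degree at most $k$. Those vanishing on $\Gamma f$ form a subrepresentation $I_k$. By Theorem 4.2, $I_k=V(J_k)$ for a submodule $J_k$ over $L$.

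Now $\breve L\otimes J_k=\breve L\otimes I_k$ consists of the polynomials over $\breve L$ of degree at most $k$ which vanish on $\Gamma f$. A polynomial over $L$ vanishes at $f$ if and only if it vanishes on $\Gamma f$. So $J_k$ is the space of relations of degree at most $k$ among the entries of $f$.

Hence $L[f]$ and the coordinate ring of the closure of $\Gamma f$ have the same Hilbert function, and so the same dimension. ∎

*Proof of Theorem 1.3.* The group $\Gamma_{K_1}$ fixes $f$ and surjects onto $\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_p)$. Hence $\Gamma f=\Gamma^{\rm geo}f$. By Lemma 7.1, the orbit $G^{\rm geo}f$ is a smooth variety of pure dimension $d$.

The orbit map is a submersion, and $\Gamma^{\rm geo}$ is compact and open in $G^{\rm geo}(\mathbb Q_p)$ by Theorem 1.2(b). So $\Gamma f$ is a compact analytic submanifold of $T\cong\mathbb Z_p^n$ of pure dimension $d$. By Serre [Ser81, §3, Théorème 9], the image of such a manifold modulo $p^m$ has $c\,p^{dm}$ elements for all large $m$, where $c>0$ is its volume. ∎

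## References

[Bog80] F. Bogomolov, *Sur l'algébricité des représentations $\ell$-adiques*, C. R. Acad. Sci. Paris 290 (1980).

[Bor91] A. Borel, *Linear Algebraic Groups*, second edition, Springer, 1991.

[CFV25] X. Caruso, F. Fürnsinn, D. Vargas-Montoya, *Galois groups of reductions modulo $p$ of D-finite series*, arXiv:2504.09429.

[Chr79] G. Christol, *Ensembles presque périodiques $k$-reconnaissables*, Theoret. Comput. Sci. 9 (1979).

[DAd23] M. D'Addezio, *Parabolicity conjecture of $F$-isocrystals*, Ann. of Math. 198 (2023); arXiv:2012.12879.

[deJ98] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).

[DL87] J. Denef, L. Lipshitz, *Algebraic power series and diagonals*, J. Number Theory 26 (1987).

[Fon90] J.-M. Fontaine, *Représentations $p$-adiques des corps locaux I*, The Grothendieck Festschrift II, Birkhäuser, 1990.

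[Ked10] K. Kedlaya, *$p$-adic Differential Equations*, Cambridge University Press, 2010.

[Phi15] P. Philippon, *Galois groups and automata*, arXiv:1502.00942.

[Pin97] R. Pink, *The Mumford–Tate conjecture for Drinfeld modules*, Publ. RIMS 33 (1997).

[Ser81] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS 54 (1981).

[Sta08] N. Stalder, *The semisimplicity conjecture for $A$-motives*, arXiv preprint, 2008.

[Tam95] A. Tamagawa, *The Tate conjecture and the semisimplicity conjecture for $t$-modules*, RIMS Kôkyûroku 925 (1995).

[Tsu23] N. Tsuzuki, *Minimal slope conjecture of $F$-isocrystals*, Invent. Math. 231 (2023).
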